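\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\om}{^{\omega}}
\newcommand{\oms}{^{\omega^*}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\nop}{\mathtt{e}}
\newcommand{\inc}{\mathtt{i}}
\newcommand{\res}{\mathtt{r}}
\newcommand{\chk}{\mathtt{cr}}

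\title{Cost monadic logic over countable words is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cost monadic logic extends monadic second-order logic with positive tests $|X|\le N$, and its decision problems ask for uniform bounds on~$N$. These problems are known to be decidable over finite words, $\omega$-words, finite trees and thin trees. We prove that they are decidable over all countable words, and in particular over the rational line. The result remains true when formulae may also bound the Hausdorff rank of a set, and it extends to well-founded forests, which subsume the four known cases. The proof describes countable words by finite terms. An analysis by witnesses shows that a single tree transducer on terms simulates set quantification, whatever the value of~$N$. As applications, we decide the finite power property and the star-height problem for complement-free expressions over countable words.
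\end{abstract}

\section{Introduction and contributions}

Many questions about regular languages ask whether some quantity is bounded. The finite power property~\cite{Simon78} and the star-height problem~\cite{Hashiguchi88,Kirsten05} are the classical examples. \emph{Cost monadic logic}~\cite{Colcombet13} is a common language for such questions. It adds to monadic second-order logic (MSO) the predicate $|X|\le N$, where $N$ is a single variable that ranges over the natural numbers, and where the predicate may only occur positively. A sentence $\varphi$ then defines a function $\sem\varphi$, which maps a structure to the least $N$ for which $\varphi$ holds. The \emph{boundedness problem} asks whether $\sem\varphi$ is bounded. The more general \emph{domination problem} asks whether $\sem\varphi$ is bounded on every set on which $\sem\psi$ is.

A central aim of the theory has been to lift the decidability theorems for MSO to this logic. This has been done for finite words~\cite{Colcombet13}, $\omega$-words (see~\cite{KV12}), finite trees~\cite{CL10} and thin trees, that is, trees with countably many branches~\cite{FHKS15}. Thin trees encode the countable scattered orderings, but their nodes are never densely ordered from left to right. The theorem of Rabin and Shelah that MSO is decidable over all countable linear orderings~\cite{Rabin69,Shelah75} is therefore not covered. To our knowledge, its counterpart for cost monadic logic has remained open, already for $(\Q,<)$.

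We settle this problem for a logic with a second positive predicate, $\rk(X)\le N$, which bounds the Hausdorff rank of~$X$. Here are some quantities that it can express.

\begin{example}
Consider countable words over $\{a,b\}$, and call \emph{block} a maximal non-empty interval of~$a$'s.
\begin{itemize}
\item ``Every block has at most $N$ positions'' defines the supremum of the sizes of the blocks.
\item ``Every densely ordered set of blocks contains a block with at most $N$ positions'' defines the least bound that holds outside a scattered set of blocks. Its value on the shuffle of $ab,a^2b,\dots,a^nb$ is~$n$.
\item If $L$ is MSO-definable, ``the word is a product of at most $N$ words of $L$'' defines the length of a shortest factorization.
\item If $\theta$ is an MSO formula, $\exists X\,(\theta(X)\wedge\rk(X)\le N)$ defines the least rank of a solution of~$\theta$.
\end{itemize}
\end{example}

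Definitions are given in the following sections. Our main result reads as follows.

\begin{theorem}[main theorem]\label{thm:main}
For cost monadic logic with the predicates $|X|\le N$ and $\rk(X)\le N$, domination and boundedness are decidable over every MSO-definable class of
\begin{enumerate}
\item countable words, for instance over the labellings of $(\Q,<)$;
\item countable well-founded forests in which siblings are linearly ordered.
\end{enumerate}
\end{theorem}

One step of our proof adapts a lemma that Colcombet and Sreejith use to translate algebras into expressions~\cite{CS25}. If the value of a countable word falls outside a suitable set, then some factor is a \emph{witness} of the fall, and there are only five kinds of witnesses: a letter, a concatenation, an $\omega$-product, an $\omega^*$-product and a shuffle. They apply this to the upper sets of Green's $\mathcal J$-order. We apply it to the set of values produced by a grammar. What makes it useful here is that the five kinds do not depend on the algebra. For each $N$, a cost formula is an MSO formula and has its own finite algebra. These algebras grow with $N$, but one grammar rules out the witnesses in all of them.

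The paper makes three contributions. (1)~We construct one tree transducer that maps a term for a word to terms for its subsets, and that misses no subset up to MSO-equivalence (Lemma~\ref{lem:unfold}). (2)~We prove that regular cost functions over finite trees are closed under infimum and supremum along such transducers (Lemma~\ref{lem:transducer}). Together, these reduce Theorem~\ref{thm:main} to the theorem of Colcombet and L\"oding on finite trees. (3)~We derive decision procedures for expressions over countable words (Theorems~\ref{thm:power} and~\ref{thm:height}).

\subsection*{Related work}

Over the full binary tree, decidability was obtained for the weak~\cite{VB11} and quasi-weak~\cite{BCKPV14} fragments of cost monadic logic. The result for thin trees~\cite{FHKS15} rests on finite-memory strategies in infinite games with counters. The same paper refutes the general trade-off between bounds and memory that had been conjectured. Our proof only involves games of finite duration.

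The description of countable orderings by finite terms goes back to L\"auchli and Leonard~\cite{LL66} and to Shelah~\cite{Shelah75}, and so does the condensation argument behind witnesses. Carton, Colcombet and Puppis~\cite{CCP18} developed the corresponding algebra. Lemma~\ref{lem:unfold} can be read as a version of their closure under projection that is uniform in the algebra. Lemma~\ref{lem:transducer} is a quantitative form of the classical fact that inverse images under top-down transducers preserve regularity. The treatment of long runs of increments in its proof follows a standard idea for counter automata~\cite{BC06,CL10}. Cost automata have also been pulled back to finite descriptions of infinite objects in the study of recursion schemes~\cite{BCCP20}.

Less restrictive ways of speaking about bounds lead to undecidability. This happens for the unbounding quantifier over $\omega$-words~\cite{BPT16}. It also happens over countable ordinals for the predicate ``$X$ has order type $\omega^\omega$''~\cite{CR25}, which is definable from an unrestricted predicate ``$\rk(X)$ is finite''. Bounds on the ranks of solutions of MSO formulae, for a different rank on trees, are studied in~\cite{NPS25}.

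\subsection*{Structure of the document}

Section~\ref{sec:prelim} recalls countable words, the logic and cost automata. Section~\ref{sec:terms} introduces terms and witnesses, and constructs the transducer. Section~\ref{sec:transducers} proves the closure property. Section~\ref{sec:main} translates formulae into automata and proves Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains the applications.

\section{Preliminaries: words, logic and automata}\label{sec:prelim}

\subsection{Linear orderings and countable words}

All orderings are countable. An \emph{interval} is a convex subset. We write $I=I_1+I_2$ or $I=\sum_{j\in\alpha}I_j$ for a partition of $I$ into non-empty intervals, listed in increasing order. An ordering is \emph{dense} if it has at least two points and no two consecutive ones. It is \emph{scattered} if it has no dense subordering.

Let $\cR_0$ be the class of finite orderings, including the empty one. Let $\cR_{n+1}$ consist of the finite sums of $\omega$-sums and $\omega^*$-sums of orderings in~$\cR_n$. These classes increase with $n$, contain only scattered orderings, and are closed under suborderings and finite sums. The \emph{rank} $\rk(\alpha)$ is the least $n$ with $\alpha\in\cR_n$, and is $\infty$ if there is none.

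A \emph{word} is a map from an ordering to a finite alphabet~$\Sigma$, considered up to isomorphism. The set of words is $\Sigma^\circledast$, the empty word is $\varepsilon$, and $\prod_{j\in\alpha}u_j$ denotes concatenation along~$\alpha$. A \emph{marking} of a word $w$ is a word over $\Sigma\times\{0,1\}$ whose first component is~$w$. A \emph{perfect shuffle} of a non-empty set $K$ of letters is a word over $K$ whose domain is isomorphic to $\Q$ and in which each letter of $K$ occurs between any two positions. It is unique up to isomorphism. Every word with a dense domain has a factor that is a perfect shuffle: take $x<y$ such that as few letters as possible occur strictly between $x$ and~$y$.

A \emph{$\circledast$-monoid} is a set $S$ with a product $\pi\colon S^\circledast\to S$ such that $\pi(a)=a$ and $\pi(\prod_j u_j)=\pi(\prod_j\pi(u_j))$. We write $1$, $ab$, $a\om$, $a\oms$ and $K^\eta$ for the products of the empty word, of a two-letter word, of the constant words of types $\omega$ and $\omega^*$, and of the perfect shuffle of~$K$. If $S$ is finite, Ramsey's theorem gives
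\begin{equation}\label{eq:ramsey}
\pi(a_0a_1a_2\cdots)=x\,e\om\quad\text{for some non-empty finite products $x,e$ of the $a_j$,}
\end{equation}
and there is a symmetric statement for $\omega^*$.

\begin{theorem}[\cite{Shelah75,CCP18}]\label{thm:ccp}
A language $L\subseteq\Sigma^\circledast$ is MSO-definable if and only if $L=\mu^{-1}(T)$ for a morphism $\mu$ from $\Sigma^\circledast$ to a finite $\circledast$-monoid $S$ and some $T\subseteq S$. Both translations are effective, and satisfiability of MSO over countable words is decidable.
\end{theorem}

\subsection{Cost monadic logic}

As usual, we use set variables only and simulate first-order variables by singletons. The \emph{plain} atomic formulae are $X\subseteq Y$, $a(X)$ (all positions of $X$ carry~$a$) and $X<Y$ (some position of $X$ precedes some position of~$Y$). \emph{Cost formulae} are built with $\wedge$, $\vee$, $\exists X$ and $\forall X$ from the plain atomic formulae, their negations, and the predicates
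\[
|X|\le N\qquad\text{and}\qquad\rk(X)\le N.
\]
The values of the free set variables are stored in the letters, so a formula is evaluated on a word. For $n\in\N$, let $\varphi(n)$ be $\varphi$ with $N$ interpreted as~$n$. Then $\varphi(n)$ implies $\varphi(n+1)$. We set
\[
\sem\varphi(w)=\inf\{n\mid w\models\varphi(n)\}\in\N\cup\{\infty\},
\]
with $\inf\emptyset=\infty$. The connectives $\vee$ and $\wedge$ compute a minimum and a maximum. The quantifiers $\exists X$ and $\forall X$ compute an infimum and a supremum over all markings.

For functions $f,g$ with values in $\N\cup\{\infty\}$, we write $f\preccurlyeq g$ ($g$ \emph{dominates} $f$) if $f$ is bounded on every set on which $g$ is. Equivalently, $f\le\beta\circ g$ for some non-decreasing $\beta\colon\N\to\N$, extended by $\beta(\infty)=\infty$. We write $f\approx g$ if each dominates the other. The second formulation shows that $\approx$ is preserved by taking infima or suprema over non-empty sets of arguments. Boundedness is domination by the zero function.

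\begin{remark}\label{rem:partitions}
MSO can quantify over partitions into intervals. Indeed, every countable ordering has a two-colouring in which each interval with two or more points sees both colours. To build it, alternate the colours along runs of consecutive points. Then enumerate the intervals $[x,y]$, $x<y$, that contain no consecutive points, and give opposite colours to two still uncoloured points in each. Colour the rest arbitrarily. By applying this to the ordering of the parts, we can code a partition by a set $Y$, the parts being the maximal intervals inside $Y$ or inside its complement. A second set can select one \emph{representative} in each part.

In particular $\cR_1$ is MSO-definable. So is each $\cR_{n+1}$, since its members are the orderings with a partition into members of $\cR_n$ whose representatives form a member of~$\cR_1$. Hence \emph{$\varphi(n)$ is equivalent to an MSO formula for every cost formula $\varphi$ and every fixed~$n$}.
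\end{remark}

\subsection{Cost automata over finite trees}

In this subsection, trees are finite and ranked. Fix a finite set $\Gamma$ of counters, initially zero. An \emph{action} specifies an instruction for each counter. There are two variants.
\begin{itemize}
\item In variant B the instructions are $\nop$ (do nothing), $\inc$ (increment) and $\res$ (reset). The value of a sequence of actions is the largest number reached by a counter.
\item In variant S there is also $\chk$ (check, then reset). The value of a sequence is the least number held by a counter when it is checked, and is $\infty$ if there is no check.
\end{itemize}
An \emph{alternating automaton} has finitely many states, an initial state, and a set of accepting states for each constant. For each state $q$ and each symbol $\sigma$ of arity $r\ge1$, it has a set of \emph{moves}. A move is a non-empty set of triples $(a,d,q')$, consisting of an action, a direction $d\le r$ and a state.

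On a given tree, Eve and Adam play from the root. Eve chooses a move and Adam chooses a triple $(a,d,q')$ in it. The action $a$ is performed, and the play continues from child $d$ in state~$q'$. A strategy of Eve is \emph{valid} if she always has a move and every play ends in a state that is accepting for the leaf reached. A B-automaton computes the infimum, over valid strategies, of the largest value of a play. An S-automaton computes the supremum, over valid strategies, of the least value of a play, with $\sup\emptyset=0$. An automaton is \emph{nondeterministic} if each move has exactly one triple per direction. Its valid strategies are called \emph{accepting runs}.

\begin{theorem}[Colcombet and L\"oding~\cite{CL10}]\label{thm:cl}
Alternating and nondeterministic B-automata and S-automata compute the same functions on finite trees, effectively and up to~$\approx$. These functions are called \emph{regular}. They are effectively closed under minimum and maximum, and they effectively include the functions defined on finite trees by cost monadic logic with the predicate $|X|\le N$. Domination between regular functions is decidable.
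\end{theorem}

One can also decide whether $f\preccurlyeq g$ holds on a given regular set of trees, by giving $g$ the value $\infty$ outside that set.

\section{Terms, witnesses and unfoldings}\label{sec:terms}

\subsection{Terms}

\emph{Terms} $t$ and \emph{lists} $s$ over $\Sigma$ are the finite trees generated by
\[
t::=\varepsilon\mid a\in\Sigma\mid t\cdot t\mid t\om\mid t\oms\mid s^\eta,
\qquad\qquad
s::=\langle t\rangle\mid s\cup s .
\]
Thus a list is a union of $\langle t_1\rangle,\dots,\langle t_m\rangle$, and we call $t_1,\dots,t_m$ its \emph{members}. A term $t$ denotes a word $w_t$. The first five cases have their obvious meaning, and
\[
w_{s^\eta}=\prod_{q\in\Q}w_{t_{c(q)}},\qquad\text{where $c$ is a perfect shuffle of $\{1,\dots,m\}$.}
\]
The symbols $\omega$, $\omega^*$ and $\eta$ are called \emph{infinitary}. The terms form a regular set of trees. A function on terms is \emph{regular} if it is the restriction of a regular function on trees.

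\subsection{The basic witnesses}

Let $v$ be a word over a finite $\circledast$-monoid $S$. The \emph{value} of an interval is the product of the corresponding factor of~$v$. Let $\cP$ be any set of non-empty intervals of~$v$.

\begin{definition}
A \emph{$\cP$-witness} is an interval $I\notin\cP$ of one of the following kinds, where all the summands belong to~$\cP$.
\begin{enumerate}
\item \emph{Letter:} $I$ is a singleton.
\item \emph{Concatenation:} $I=I_1+I_2$.
\item \emph{Omega:} $I=\sum_{j\in\omega}I_j$.
\item \emph{Omega$^*$:} $I=\sum_{j\in\omega^*}I_j$.
\item \emph{Shuffle:} $I=\sum_{j\in\Q}I_j$, and the values of the $I_j$ form a perfect shuffle.
\end{enumerate}
\end{definition}

The next lemma adapts the witness lemma of~\cite{CS25}, in which $\cP$ consists of the intervals whose value lies in a $\mathcal J$-upward closed set. Our sets $\cP$ are not known in advance to be closed under subintervals, so we give a proof.

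\begin{lemma}\label{lem:witness}
If there is no $\cP$-witness, then every non-empty interval belongs to $\cP$.
\end{lemma}

\begin{proof}
Call an interval \emph{good} if all its non-empty subintervals are in~$\cP$. Singletons are good. A finite sum, an $\omega$-sum or an $\omega^*$-sum of good intervals is good, because each of its non-empty subintervals is a sum of one of these forms of members of~$\cP$.

A sum $\sum_{j\in\Q}I_j$ of good intervals whose values form a perfect shuffle is good as well. Indeed, a subinterval that is not contained in one summand consists of a sum of the same kind, which is in $\cP$, and of at most two subintervals of summands.

Write $x\sim y$ if the closed interval with endpoints $x$ and $y$ is good. This is an equivalence relation whose classes are intervals. Each class is good. To see this, cut it along an increasing cofinal sequence and a decreasing coinitial sequence, each finite or infinite, and use the first paragraph.

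Two classes cannot be consecutive, since their sum would be good. So if there are several classes, they are densely ordered. Then some interval of classes has values that form a perfect shuffle, and its union is good. This is impossible, as it contains several classes. Hence there is at most one class.
\end{proof}

A first consequence is the following well-known fact~\cite{Shelah75,CCP18}.

\begin{lemma}\label{lem:models}
Let $\mu$ be a morphism from $\Sigma^\circledast$ to a finite $\circledast$-monoid. For every word $w$ there is a term $t$ with $\mu(w_t)=\mu(w)$.
\end{lemma}

\begin{proof}
The empty word has a term. Otherwise, replace each letter of $w$ by its image, and let $\cP$ contain the non-empty intervals whose value is $\mu(w_t)$ for some~$t$. The term constructors rule out the five kinds of witnesses, using~\eqref{eq:ramsey} for the third and the fourth. Lemma~\ref{lem:witness} concludes.
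\end{proof}

The second consequence describes the values that markings of a shuffle can take.

\begin{lemma}\label{lem:shuffle}
Let $A_1,\dots,A_m$ be subsets of a finite $\circledast$-monoid $S$. Let $U$ be their union and $U^1=U\cup\{1\}$. Let $G$ be the least subset of $S$ such that:
\begin{enumerate}
\item[(G1)] $P^\eta\in G$ whenever $P\subseteq U$ meets every $A_j$;
\item[(G2)] $gug'$, $(gu)\om$ and $(ug)\oms$ are in $G$ whenever $g,g'\in G$ and $u\in U^1$;
\item[(G3)] $(P\cup P')^\eta\in G$ whenever $P\subseteq U$ and $\emptyset\ne P'\subseteq U^1GU^1$.
\end{enumerate}
Let $c\colon\Q\to\{1,\dots,m\}$ be a perfect shuffle, and let $v\colon\Q\to S$ satisfy $v(q)\in A_{c(q)}$ for all~$q$. Then $\pi(v)\in G$.
\end{lemma}

\begin{proof}
For an interval $I$ with at least two points, let $I^\circ$ be $I$ without its first and last points, if it has any. Let $\cP$ consist of the singletons and of the intervals $I$ such that $I^\circ$ has its value in~$G$. Since $\Q^\circ=\Q$, it suffices by Lemma~\ref{lem:witness} to show that there is no $\cP$-witness. There is clearly no letter witness.

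\emph{Concatenation.} Let $I=I_1+I_2$ with $I_1,I_2\in\cP$. By density, $I_1$ has no last point or $I_2$ has no first point. If one summand is a singleton, then the other is not, and $I^\circ$ is $I_1^\circ$ or $I_2^\circ$. Otherwise $I^\circ$ consists of $I_1^\circ$, at most one point, and $I_2^\circ$. In both cases $I\in\cP$, using (G2) in the second.

\emph{Omega and omega$^*$.} Let $I=\sum_{j\in\omega}I_j$ with all $I_j\in\cP$. By the previous case we may group the summands in pairs, so that none is a singleton. Then $I^\circ$ is the $\omega$-sum of the intervals $I_j^\circ$, each followed by at most one point. Its value is therefore an $\omega$-product of elements of $GU^1$. By (G2), the set $GU^1$ is closed under binary products. By~\eqref{eq:ramsey}, the value is $x\,e\om$ with $x,e\in GU^1$. Now (G2) gives $e\om\in G$ and then $x\,e\om\in G$. The case of $\omega^*$ is symmetric.

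\emph{Shuffle.} Let $I=\sum_{j\in\Q}I_j$, where the $I_j$ are in $\cP$ and their values form a perfect shuffle of~$K$. Then $I^\circ=I$, and its value is $K^\eta$. Suppose that all summands are singletons. Then $K\subseteq U$, and $K$ meets each of $A_1,\dots,A_m$ because $c$ takes all its values on~$I$. So (G1) applies. Otherwise, the singletons have values in $U$, the other summands have values in $U^1GU^1$, and (G3) applies.
\end{proof}

\subsection{The unfolding transducer}

A \emph{transducer} has a finite set of states, one of which is initial. For each state $p$ and each input constant $a$, it has a set $R_p(a)$ of output constants. For each state $p$ and each input symbol $\sigma$ of arity $r\ge1$, it has a regular set $L_{p,\sigma}$ of \emph{patterns}. A pattern is a finite tree whose inner nodes carry output symbols and whose leaves are \emph{calls} $p'_d$, where $p'$ is a state and $d\le r$.

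The set $R_p(\sigma(t_1,\dots,t_r))$ consists of the trees obtained from a pattern in $L_{p,\sigma}$ by replacing each leaf $p'_d$ with a tree from $R_{p'}(t_d)$. Different leaves are replaced independently, even when they carry the same call. We write $R$ for $R_p$ when $p$ is initial. The sets $L_{p,\sigma}$ may be infinite.

The \emph{unfolding transducer} maps terms over $\Sigma$ to terms over $\Sigma\times\{0,1\}$. Its states are $\word$ (initial), $\one$ and $\all$. On constants, $R_\word(\varepsilon)=\{\varepsilon\}$ and $R_\word(a)=\{(a,0),(a,1)\}$. The patterns are given in the table below, in which $x$ and $y$ range over the non-empty finite products of calls $\word_1$. All remaining sets are empty.
\[
\begin{array}{c|c|l}
\text{state}&\text{symbol}&\text{patterns}\\\hline
\word&\cdot&\word_1\cdot\word_2\\
\word&\omega&x\cdot y\om\\
\word&\omega^*&y\oms\cdot x\\
\word&\eta&\text{the trees generated from $\mathbf G$ below}\\
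\one&\cup&\one_1\ \text{ and }\ \one_2\\
\one&\langle\,\rangle&\word_1\\
\all&\cup&\all_1\cup\all_2\\
\all&\langle\,\rangle&\text{the non-empty finite unions of copies of }\langle\word_1\rangle
\end{array}
\]
The grammar transcribes the rules (G1)--(G3):
\begin{align*}
\mathbf G&::=\all_1^{\,\eta}\mid\mathbf G\cdot\mathbf G\mid(\mathbf G\cdot\one_1)\cdot\mathbf G\mid\mathbf G\om\mid(\mathbf G\cdot\one_1)\om\mid\mathbf G\oms\mid(\one_1\cdot\mathbf G)\oms\mid\mathbf M^\eta,\\
\mathbf M&::=\langle\mathbf H\rangle\mid\mathbf M\cup\langle\mathbf H\rangle\mid\mathbf M\cup\langle\one_1\rangle,\\
\mathbf H&::=\mathbf G\mid\one_1\cdot\mathbf G\mid\mathbf G\cdot\one_1\mid(\one_1\cdot\mathbf G)\cdot\one_1 .
\end{align*}
We call the elements of $R(t)$ the \emph{unfoldings} of~$t$. On a list with members $t_1,\dots,t_m$, the state $\one$ outputs an arbitrary unfolding of an arbitrary member. The state $\all$ outputs a list made of an arbitrary non-empty finite sequence of unfoldings of each member.

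\begin{lemma}\label{lem:unfold}
Let $t$ be a term over $\Sigma$.
\begin{enumerate}
\item Every unfolding of $t$ denotes a marking of $w_t$.
\item Let $\mu$ be a morphism from $(\Sigma\times\{0,1\})^\circledast$ to a finite $\circledast$-monoid. For every marking $u$ of $w_t$ there is an unfolding $t'$ of $t$ with $\mu(w_{t'})=\mu(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both items by induction on~$t$. They are immediate for constants and products. For $t=t_1\om$, the first item holds because $w^k(w^\ell)\om=w\om$ for $k,\ell\ge1$. For the second, a marking of $w_t$ is an $\omega$-product of markings of $w_{t_1}$. Their images are images of unfoldings of $t_1$, so~\eqref{eq:ramsey} provides a suitable pattern $x\cdot y\om$. The case of $\omega^*$ is symmetric. It remains to treat $t=s^\eta$, where $s$ has members $t_1,\dots,t_m$.

\emph{Item 1.} We show, by induction on a pattern generated from $\mathbf G$, that each of its instances denotes a word $\prod_{j\in D}u_j$ with the following property: there is a perfect shuffle $c\colon D\to\{1,\dots,m\}$ such that $u_j$ is a marking of $w_{t_{c(j)}}$ for all~$j$. Such a word is a marking of~$w_t$.

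For $\all_1^{\,\eta}$, the property holds because every member of $s$ contributes to the output list. For the next six productions, let $z$ be a perfect shuffle of $\{1,\dots,m\}$ and let $k$ be a letter or the empty word. Then $zkz$, $(zk)\om$ and $(kz)\oms$ are again perfect shuffles of this set. For $\mathbf M^\eta$, the index word is a shuffle of single letters and of at least one word $kzk'$, where $k'$ is also a letter or empty. It has no endpoints, and between any two of its positions lies an infinite factor of a copy of~$z$. So it too is a perfect shuffle of $\{1,\dots,m\}$.

\emph{Item 2.} Let $A_j=\{\mu(w_{t'})\mid t'\in R(t_j)\}$. Write $u=\prod_{q\in\Q}u_q$, where $u_q$ is a marking of $w_{t_{c(q)}}$. By induction $\mu(u_q)\in A_{c(q)}$. Hence $\mu(u)$ lies in the set $G$ of Lemma~\ref{lem:shuffle}.

Let $G'$ be the set of images of unfoldings of~$t$. It suffices to check that $G'$ satisfies (G1)--(G3). For (G1), let $P\subseteq U$ meet every~$A_j$. The state $\all$ can output, for each $j$, unfoldings of $t_j$ whose images are exactly $P\cap A_j$. The pattern $\all_1^{\,\eta}$ then has image $P^\eta$. The state $\one$ can output a term with any image in~$U$. Hence the next six productions give (G2), and the production $\mathbf M^\eta$ gives (G3).
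\end{proof}

The size of the unfolding in Item~2 depends on $\mu$, but the transducer does not.

\section{Transducers and regular cost functions}\label{sec:transducers}

This section is only about finite trees. Its goal is the following closure property.

\begin{lemma}\label{lem:transducer}
Let $R$ be given by a transducer, and let $f$ be a regular function on output trees. Then the functions
\[
t\mapsto\inf\{f(t')\mid t'\in R(t)\}\qquad\text{and}\qquad t\mapsto\sup\{f(t')\mid t'\in R(t)\}
\]
are regular, effectively.
\end{lemma}

We first express both functions by a game with infinitely many moves. We then reduce the moves to finitely many, separately for the infimum and for the supremum.

\subsection{The gadget game}

By Theorem~\ref{thm:cl}, we may assume that $f$ is computed by a nondeterministic automaton~$\cA$. We take a B-automaton for the infimum and an S-automaton for the supremum.

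Let $p$ be a state of the transducer, $q$ a state of $\cA$, and $\sigma$ an input symbol of positive arity. A \emph{gadget} for $(p,q,\sigma)$ is a pattern from $L_{p,\sigma}$ together with a partial run of $\cA$ on it. The run starts in $q$ at the root and chooses a move at every inner node. Each leaf of the gadget has an \emph{action word}, which is read along the branch leading to it. It also has an \emph{exit} $(d,p',q')$, where $p'_d$ is its call and $q'$ is the state in which the run reaches it. The gadgets for $(p,q,\sigma)$ form an effectively regular set of trees.

The \emph{gadget game} on an input tree $t$ starts at the root, in the pair of initial states. At a node labelled $\sigma$ and in the pair $(p,q)$, Eve chooses a gadget for $(p,q,\sigma)$, and Adam chooses one of its leaves. The action word of that leaf is performed, and the play continues as its exit prescribes. At a constant $a$, the pair $(p,q)$ is accepting if $q$ is accepting for some constant in $R_p(a)$. Valid strategies and values are defined as for automata.

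Gluing together the gadgets of a valid strategy yields a tree $t'\in R(t)$ and an accepting run of $\cA$ on~$t'$. Every such pair arises in this way, and the plays correspond to the branches of~$t'$. So the value of the game is $\inf f(R(t))$ in variant B, and $\sup f(R(t))$ in variant~S. In each variant, we now build an alternating automaton $\cB$ that computes this value up to~$\approx$. We call the counters of the gadget game \emph{real} and those of $\cB$ \emph{abstract}.

\subsection{The infimum}

The \emph{summary} of an action word is the following action. It gives a counter the instruction $\res$ if the word resets it, $\inc$ if the word increments it and never resets it, and $\nop$ otherwise. The \emph{profile} of a gadget is the set of triples $(a,d,(p',q'))$ such that some leaf has summary $a$ and exit $(d,p',q')$.

The states of $\cB$ are the pairs $(p,q)$, with the initial and accepting pairs of the game. Its moves from $(p,q)$ on $\sigma$ are the profiles of the gadgets for $(p,q,\sigma)$. The gadgets with a given profile form a regular set. We can therefore compute the moves, and fix a gadget for each of them. Let $k\ge1$ bound the heights of these finitely many gadgets.

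Suppose that Eve has a valid strategy of value at most $n$ in the gadget game. In $\cB$, she plays the profiles of her gadgets. She interprets each triple chosen by Adam as a leaf that gives rise to it. After each step, every abstract counter is at most the real one. So her strategy in $\cB$ is valid and has value at most~$n$.

Conversely, suppose that she has a valid strategy of value at most $n$ in~$\cB$. In the gadget game she plays the fixed gadgets, and interprets each leaf as its triple. Consider a stretch of a play in which a real counter is not reset. Its increments come from at most $n$ gadgets with summary $\inc$ for that counter, and from the two gadgets at the ends of the stretch. So the value is at most $k(n+2)$. This proves the first half of Lemma~\ref{lem:transducer}.

\subsection{The supremum}

Here finitely many gadgets do not suffice, since Eve may need larger and larger ones to obtain many increments. The automaton $\cB$ remembers which counters have already been made large within a single gadget. Its states are the triples $(p,q,F)$ with $F\subseteq\Gamma$. Initially $F=\emptyset$, and acceptance does not depend on~$F$.

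Let $K\ge1$ and $F\subseteq\Gamma$, and let $u$ be an action word. Write the instructions of $u$ for a counter $\gamma$ as
\[
u_0\,\rho_1\,u_1\cdots\rho_m\,u_m,\qquad u_j\in\{\nop,\inc\}^*,\quad\rho_j\in\{\res,\chk\}.
\]
The segment $u_j$ is \emph{full} if it contains at least $K$ increments, or if $j=0$ and $\gamma\in F$. For an action $a$ and a set $F'\subseteq\Gamma$, we say that $u$ \emph{$K$-supports} $(F,a,F')$ if the following hold for each counter~$\gamma$.
\begin{enumerate}
\item[(S1)] If $m=0$, then $a_\gamma\in\{\nop,\inc\}$, and $a_\gamma=\inc$ only if $u_0$ contains an increment.
\item[(S2)] If $m>0$, then $a_\gamma\in\{\res,\chk\}$, and $a_\gamma=\res$ only if $\rho_1=\res$ or $u_0$ is full.
\item[(S3)] If $1\le j<m$ and $\rho_{j+1}=\chk$, then $u_j$ is full.
\item[(S4)] If $\gamma\in F'$, then $u_m$ is full.
\end{enumerate}
Fix $(p,q,F)$ and $\sigma$, and let $\Pi$ be a set of triples $(a,d,(p',q',F'))$. A gadget for $(p,q,\sigma)$ \emph{$K$-supports} $\Pi$ if, for each of its leaves, $\Pi$ contains a triple $(a,d,(p',q',F'))$ such that the exit of the leaf is $(d,p',q')$ and its action word $K$-supports $(F,a,F')$. This condition becomes stronger as $K$ grows. We declare $\Pi$ to be a move of $\cB$ from $(p,q,F)$ on $\sigma$ if, for every $K$, some gadget $K$-supports it.

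\paragraph{The moves are computable.}
In the definition of support, $K$ appears only through positive occurrences of ``at least $K$ increments''. Hence ``the gadget does not $(N+1)$-support $\Pi$'' is a cost formula over finite trees. The set $\Pi$ is a move exactly when this formula is unbounded over the gadgets for $(p,q,\sigma)$. This is decidable by Theorem~\ref{thm:cl}.

There are finitely many states, symbols and sets $\Pi$. So there is a number $K_0\ge1$ such that every set $\Pi$ that is $K_0$-supported by some gadget is a move.

\paragraph{From the automaton to the game.}
Suppose that Eve has a valid strategy in $\cB$ of value at least $n\ge1$. When it prescribes $\Pi$, she plays a gadget that $n$-supports~$\Pi$. She interprets Adam's leaf as a triple of $\Pi$ that this leaf supports. This strategy is valid. By (S1), (S2) and (S4), two invariants hold between gadgets: each real counter is at least the abstract one, and each real counter in $F$ is at least~$n$. In particular, a real counter is at least $n$ at the end of a full segment.

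Now consider a real check $\rho_{j+1}=\chk$. If $u_j$ is full, the checked value is at least~$n$. Otherwise $j=0$ by (S3), and $a_\gamma=\chk$ by (S2). Then the abstract counter is checked at this step, so it is at least $n$, and so is the real counter. The strategy thus has value at least~$n$.

\paragraph{From the game to the automaton.}
Suppose that Eve has a valid strategy in the gadget game of value at least $K_0(n+2)$. Let $(p,q,F)$ be the current state of $\cB$, and consider the gadget that this strategy prescribes. Take $K=K_0$. Condition (S3) holds for each leaf, since every real check sees at least $K_0$ increments. Assign to each leaf its \emph{best} triple: choose $\inc$ whenever (S1) allows it, choose $\res$ whenever (S2) allows it, and take the largest $F'$ allowed by (S4). The set of best triples is $K_0$-supported by the gadget, so it is a move. Eve plays it, and interprets Adam's triple as a leaf to which it was assigned. This is a valid strategy in~$\cB$.

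Suppose that the abstract counter $\gamma$ is checked at some step. Then $\rho_1=\chk$, the segment $u_0$ has fewer than $K_0$ increments, and $\gamma\notin F$. The increments seen by the real check $\rho_1$ are spread over the following portions of the play:
\begin{itemize}
\item the final segment of the last earlier gadget that reset $\gamma$, if there is one;
\item the whole action words of the gadgets played since then;
\item the segment $u_0$.
\end{itemize}
If one of the earlier portions had $K_0$ increments, then $\gamma$ would have entered $F$. It would have stayed there, because $F'$ is always chosen maximal and no reset intervenes. So every portion has fewer than $K_0$ increments. Their total is at least $K_0(n+2)$, so at least $n$ portions of the second kind contain an increment. Each of these increments the abstract counter, which is therefore at least $n$ when it is checked.

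The two directions show that $\cB$ computes the value of the game up to~$\approx$. This completes the proof of Lemma~\ref{lem:transducer}.\qed

\section{From formulae to cost automata}\label{sec:main}

For a cost formula $\varphi$, let $f_\varphi$ be the function on terms given by $f_\varphi(t)=\sem\varphi(w_t)$.

\begin{lemma}[main lemma]\label{lem:main}
For every cost formula $\varphi$, the function $f_\varphi$ is regular, effectively.
\end{lemma}

The proof is by induction on $\varphi$. Disjunction and conjunction are handled by closure under minimum and maximum. We treat the atomic formulae and then the quantifiers.

\subsection{Atomic formulae}

A leaf of $t$ that carries a letter produces one position of $w_t$ if it has no infinitary ancestor, and infinitely many positions otherwise. Call it an \emph{$X$-leaf} if its letter indicates membership in~$X$.

The formulae $X\subseteq Y$ and $a(X)$ depend only on which letters occur in~$t$. The formula $X<Y$ holds in $w_t$ exactly when there are an $X$-leaf $x$ and a $Y$-leaf $y$, possibly equal, such that either they have a common infinitary ancestor, or their lowest common ancestor is a product with $x$ on its left side and $y$ on its right side. All these conditions are MSO-definable on~$t$, and so are their negations.

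The formula $|X|\le N$ holds in $w_t$ exactly when no $X$-leaf has an infinitary ancestor and there are at most $N$ $X$-leaves. For the rank we use the next lemma.

\begin{lemma}\label{lem:rank}
The formula $\rk(X)\le N$ holds in $w_t$ if and only if every $X$-leaf has no ancestor labelled $\eta$, and has at most $N$ ancestors labelled $\omega$ or~$\omega^*$.
\end{lemma}

\begin{proof}
We use induction on~$t$. The rank of a sum of two orderings is the maximum of their ranks. If an $X$-leaf lies below $\eta$, then $X$ has a dense subordering and its rank is~$\infty$. By symmetry, it remains to see that the sum $\alpha'$ of $\omega$ copies of a non-empty ordering $\alpha$ has rank $\rk(\alpha)+1$.

This is clear if $\rk(\alpha)=\infty$, and otherwise the upper bound is clear. For the lower bound, note first that $\alpha'$ is infinite, so it is not in~$\cR_0$. Suppose that $\alpha'\in\cR_n$ with $n\ge1$. Then some non-empty final segment of $\alpha'$ is an $\omega$-sum or an $\omega^*$-sum of orderings in~$\cR_{n-1}$. Some copy of $\alpha$ lies between two points of this segment, and so meets only finitely many summands. Hence $\alpha\in\cR_{n-1}$.
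\end{proof}

Thus, for each atomic or negated atomic formula $\varphi$, the function $f_\varphi$ is defined on finite trees by a cost formula that uses only cardinalities. It is regular by Theorem~\ref{thm:cl}.

\subsection{Quantifiers}

Let $R$ be the unfolding transducer, where the new component of the letters represents~$X$. We claim that, for every term $t$,
\begin{equation}\label{eq:quantifiers}
f_{\exists X\varphi}(t)=\inf_{t'\in R(t)}f_\varphi(t')\qquad\text{and}\qquad f_{\forall X\varphi}(t)=\sup_{t'\in R(t)}f_\varphi(t').
\end{equation}
Fix $n\in\N$. By Remark~\ref{rem:partitions} and Theorem~\ref{thm:ccp}, the language defined by $\varphi(n)$ is recognized by a morphism to a finite $\circledast$-monoid. Apply Lemma~\ref{lem:unfold} to this morphism. Some marking of $w_t$ satisfies $\varphi(n)$ if and only if the word denoted by some unfolding of $t$ does. The same holds for $\neg\varphi(n)$. So in each equation of~\eqref{eq:quantifiers}, one side is at most $n$ if and only if the other is. As $n$ is arbitrary, the claim follows.

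By induction $f_\varphi$ is regular, and unfoldings of terms are terms. By~\eqref{eq:quantifiers} and Lemma~\ref{lem:transducer}, both $f_{\exists X\varphi}$ and $f_{\forall X\varphi}$ are regular, effectively. This completes the proof of Lemma~\ref{lem:main}.\qed

\subsection{The decision procedure for words}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1]
Domination over the class defined by an MSO sentence $\chi$ reduces to domination over all words, by replacing $\psi$ with $\psi\wedge\chi$. We claim that $\sem\varphi\preccurlyeq\sem\psi$ over all words if and only if $f_\varphi\preccurlyeq f_\psi$ over terms. The latter is decidable by Lemma~\ref{lem:main} and Theorem~\ref{thm:cl}.

One direction is trivial. For the other, let $f_\varphi\le\beta\circ f_\psi$ with $\beta$ non-decreasing. Suppose that some word $w$ has $\sem\psi(w)=n<\infty$ and $\sem\varphi(w)>\beta(n)$. Then $w$ satisfies $\psi(n)\wedge\neg\varphi(\beta(n))$, which is equivalent to an MSO sentence. By Theorem~\ref{thm:ccp} and Lemma~\ref{lem:models}, some $w_t$ satisfies it too. This contradicts the choice of~$\beta$. So $\sem\varphi\le\beta\circ\sem\psi$.
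\end{proof}

\subsection{Well-founded forests}

The \emph{well-founded forests} over $\Sigma$ form the least class that contains the empty forest and is closed under two operations: concatenation along a countable ordering, and the operation $F\mapsto a(F)$ that puts a new root labelled $a$ above~$F$. They are the countable forests with no infinite branch and with linearly ordered siblings. The logic has access to the ancestor relation and to the document order, in which the root of $a(F)$ precedes~$F$. The rank of a set of nodes is its rank in the document order.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 2]
In terms, we replace each constant $a$ by a unary symbol $a(\cdot)$. In the unfolding transducer, the state $\word$ has the patterns $(a,0)(\word_1)$ and $(a,1)(\word_1)$ for this symbol. We go through the steps of the proof for words.

In place of a morphism, we use the map $\mu$ that sends a forest to its MSO type of a fixed quantifier depth. By the usual composition of Ehrenfeucht--Fra\"iss\'e strategies, the type of a concatenation depends only on the word of the types of its factors. Likewise, the type of $a(F)$ depends only on $a$ and on the type of~$F$. So the types form a finite $\circledast$-monoid, and $\mu$ respects concatenation.

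Lemma~\ref{lem:models} extends by induction on the construction of a forest. The step $a(F)$ is immediate. For a concatenation, apply Lemma~\ref{lem:models} to the word of the types of the factors, and substitute a term for each type. In Lemma~\ref{lem:unfold}, the only new case is $t=a(t_1)$, and it is immediate too.

For the atomic formulae, speak of $X$-symbols instead of $X$-leaves. Some node of $X$ is a proper ancestor of some node of $Y$ exactly when the same holds for the symbols in the term. The same condition is added as a third alternative in the description of $X<Y$. The description of cardinality and Lemma~\ref{lem:rank} are unchanged, since $a(t)$ and $a\cdot t$ give the same document order. The treatment of quantifiers and the decision procedure now apply as they stand.
\end{proof}

\begin{remark}
Item 2 contains the case of thin trees. In a thin binary tree one can select a child of every inner node, in such a way that each infinite branch eventually visits only selected children~\cite{BIS13}. Turn each maximal path of selected edges into a list of siblings. Below each node, hang the list that starts at its other child, if it has one, and record the directions in the labels. The result is a well-founded forest with the same nodes, in which the edges of the tree are MSO-definable. Its lists are finite or of type~$\omega$. The suitably labelled forests with this property form an MSO-definable class, and each of them encodes a thin tree.
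\end{remark}

\section{Applications to regular expressions}\label{sec:applications}

The expressions of~\cite{CS25} have two iteration operators. The star $L^*$ consists of the finite products of words of $L$, and the scatter $L^{\mathrm{sc}}$ consists of the products indexed by scattered orderings. For each of them, we can decide whether a bounded amount of iteration is enough.

\begin{theorem}\label{thm:power}
Given an MSO-definable language $L$ of countable words, one can decide:
\begin{enumerate}
\item whether $L^*=\{\varepsilon\}\cup L\cup\dots\cup L^n$ for some $n$;
\item whether, for some $n$, every word of $L^{\mathrm{sc}}$ is a product of words of $L$ indexed by an ordering of rank at most~$n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Empty factors can be dropped from any product. By Remark~\ref{rem:partitions}, an MSO formula $\theta(Z)$ expresses that $Z$ is a set of representatives of a partition into factors from~$L$. The languages $L^*$ and $L^{\mathrm{sc}}$ are therefore MSO-definable. The two questions ask whether $\exists Z\,(\theta(Z)\wedge|Z|\le N)$ is bounded over $L^*$, and whether $\exists Z\,(\theta(Z)\wedge\rk(Z)\le N)$ is bounded over~$L^{\mathrm{sc}}$.
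\end{proof}

We turn to the star-height problem, which we state for general operators. An \emph{operator} of arity $k$ is an MSO-definable language $\Theta\subseteq\{1,\dots,k\}^\circledast$. The language $\Theta(L_1,\dots,L_k)$ consists of the products $\prod_j u_j$, indexed by the domain of some $c\in\Theta$, in which each $u_j$ is a non-empty word of $L_{c(j)}$. Star, scatter, $\omega$-power, $\omega^*$-power and $k$-ary shuffle are operators.

Given a finite family of operators, an \emph{expression} is built from $\emptyset$, $\varepsilon$ and the letters by union, concatenation and these operators. Its \emph{height} is the nesting depth of the operators. With star and scatter, we obtain the expressions of~\cite{CS25} that use neither complement nor intersection.

\begin{theorem}\label{thm:height}
Given a finite family of operators, an MSO-definable language $L$ of countable words and $h\in\N$, one can decide whether $L$ has an expression of height at most~$h$.
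\end{theorem}

\begin{proof}
We follow the reduction to boundedness that is used for finite words by Kirsten~\cite{Kirsten05} and Boja\'nczyk~\cite{Bojanczyk15}. Write $L=\mu^{-1}(T_L)$ with $\mu\colon\Sigma^\circledast\to S$ as in Theorem~\ref{thm:ccp}. After taking a product with the two-element $\circledast$-monoid that tests emptiness, we may assume that $\mu^{-1}(1)=\{\varepsilon\}$. Then the image under $\mu$ of $\Theta(L_1,\dots,L_k)$ depends only on the images of $L_1,\dots,L_k$.

A \emph{tag} is either a letter $a$ or a tuple $(\Theta,U_1,\dots,U_k)$, with $\Theta$ in the family and $U_j\subseteq S$. Its \emph{weight} is $\{\mu(a)\}$ in the first case, and the image of $\Theta(\mu^{-1}U_1,\dots,\mu^{-1}U_k)$ in the second. There are finitely many tags, and their weights are computable by Theorem~\ref{thm:ccp}.

For $T\subseteq S$, we define a language $K_h^n(T)$ by induction on~$h$. It is the union of all products $F_1\cdots F_r$ with $0\le r\le n$ that satisfy two conditions.
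\begin{itemize}
\item Each $F_i$ comes from a tag. It is either $\{a\}$ or, provided that $h>0$, the language $\Theta(K_{h-1}^n(U_1),\dots,K_{h-1}^n(U_k))$.
\item The product of the weights of the $r$ tags is contained in~$T$.
\end{itemize}
By induction, $K_h^n(T)$ increases with $n$, is contained in $\mu^{-1}(T)$, and has an expression of height at most~$h$.

Conversely, let $E$ be a language with an expression of height at most $h$, and let $\mu(E)\subseteq T$. We show by induction on $h$ that $E\subseteq K_h^n(T)$ for all large~$n$. By distributivity, $E$ is a finite union of finite products of letters and of languages $\Theta(E_1,\dots,E_k)$, where the $E_j$ have height at most $h-1$. Give such a language the tag $(\Theta,\mu(E_1),\dots,\mu(E_k))$. Its weight is exactly the image of the language. So each of the products has a product of weights contained in~$T$. By induction, $E_j\subseteq K_{h-1}^n(\mu(E_j))$ for large $n$, and the inclusion follows.

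Therefore $L$ has an expression of height at most $h$ if and only if $L\subseteq K_h^n(T_L)$ for some~$n$. It remains to construct a cost sentence $\kappa_{h,T}$ such that $\kappa_{h,T}(n)$ defines $K_h^n(T)$. An empty factor can be removed from a factorization along $F_1\cdots F_r$, because the corresponding weight contains~$1$. So $\kappa_{h,T}$ may guess a partition into at most $N$ non-empty intervals, with a tag on each representative. It checks the condition on the weights, which is a regular property of the finite word of tags. For a letter tag, it checks that the interval is that letter. For a tag $(\Theta,U_1,\dots,U_k)$, it guesses a partition of the interval and labels the representatives so that they form a word of~$\Theta$. It then requires each part labelled $j$ to satisfy $\kappa_{h-1,U_j}$, relativized to that part. All occurrences of $N$ are positive. Finally, boundedness of $\kappa_{h,T_L}$ over $L$ is decidable by Theorem~\ref{thm:main}.
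\end{proof}

In particular, if $L$ is given by an expression, then its least height is computable.

\section{Conclusion}

We have shown that domination in cost monadic logic is decidable over countable words and well-founded forests, even in the presence of bounds on Hausdorff ranks. The argument uses only two properties of the predicates that involve~$N$: they are MSO-definable for each fixed $N$, and they define regular functions on terms. Any other monotone predicate with these properties can be added.

The method does not reach the full binary tree, for which we have no comparable finite signature of terms. We also leave two questions about words. The first is whether the rank predicate is definable from the cardinality predicate, up to~$\approx$. The second is whether the analysis of $\mathcal J$-classes in~\cite{CS25} can be combined with stabilisation monoids~\cite{Colcombet13} to give a purely algebraic decision procedure.

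\end{document}
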